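\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\G}{{\sf G}}
\newcommand{\Gind}{{\sf G}_{\rm ind}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Test}{\textup{\textsc{Test}}}

\title{Is one recursive test enough to recover a planted clique\\ in small space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mardia showed that a clique of size $k\ge C\sqrt n$ planted in $G(n,\frac12)$ can be recovered deterministically in
$O\big((1+\log^* n-\log^*\frac{k}{\sqrt n})\cdot\log n\big)$ bits of space. His algorithm filters the graph until only clique vertices remain, and then completes them to the whole clique with a second procedure. We give a short, self-contained proof of his theorem from a single recursive test. The test with parameter $m$ classifies a vertex with error probability about $4^{-m}$, and calls itself with parameter $\lceil\log m\rceil$.
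\begin{enumerate}
\item Correctness follows from one invariant and the Chernoff--Hoeffding bounds. There is no completion phase and no tower of exponentials to estimate.
\item The proof works with $C=240$, and lowers the failure probability from $O(n^{-\log k})$ to $2^{-\Omega(\sqrt k)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

In the planted clique problem, $k$ randomly chosen vertices of a random graph $G(n,\frac12)$ are joined into a clique. The detection task is to notice that this has happened, and the recovery task is to list the $k$ vertices. Both have polynomial time algorithms when $k=\Omega(\sqrt n)$, and both are conjectured to have none when $k\le n^{1/2-\delta}$ for a constant $\delta>0$. Mardia~\cite{Mar21a} asked how much memory the two tasks need above the $\sqrt n$ threshold.

\textbf{Detection:} For $k\ge C\sqrt n$, the number of edges reveals the presence of the clique with small constant error. A counter of $O(\log n)$ bits is enough.

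\textbf{Recovery:} For $k\ge C\sqrt{n\log n}$, the clique vertices can be recognized by their degrees~\cite{Kuc95}, again in $O(\log n)$ bits. Smaller cliques are harder, since the usual algorithms store a large vector or a large set of vertices. The main theorem of~\cite{Mar21a} shows that this storage can be avoided.

\begin{quote}
There is a constant $C$ such that, for $k\ge C\sqrt n$, a deterministic algorithm recovers the clique with probability $1-O(n^{-\log k})$ in $O(T\cdot\log n)$ bits of space, where $T=2\big(\log^* n-\log^*\frac{k}{\sqrt n}\big)+3$.
\end{quote}

The bound is $O(\log^* n\cdot\log n)$ throughout this range. It drops to $O(\log n)$ once $k/\sqrt n$ exceeds some fixed iterate of the logarithm of $n$.

The proof in~\cite{Mar21a} has two parts. A four-step filtering lemma produces a set consisting only of clique vertices, and a completion algorithm, with its own structural lemmas, extends that set to the clique. We replace both parts by the few lines of Algorithm~\ref{alg:test} and one induction. The result is Theorem~\ref{thm:main}, which has the same space bound and a smaller failure probability.

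\textbf{Open Problem:} Mardia's question of whether $O(\log n)$ bits suffice for recovery at $k=C\sqrt n$ is not answered here.

\subsection{Related Work}\label{sec:related}

\textbf{Planted Clique Algorithms:} Recovery at $k=\Omega(\sqrt n)$ was first achieved by a spectral method~\cite{AKS98}. Later algorithms use pruning~\cite{FR10}, repeated degree filtering~\cite{DGP14} or message passing~\cite{DM15}. See~\cite{KM26} for recent tradeoffs between running time and the constant in front of $\sqrt n$. Our test descends from the filter of Dekel, Gurel-Gurevich and Peres~\cite{DGP14}, whose failure probability is also stretched exponential.

\textbf{Small Space Recovery:} The closest work is~\cite{Mar21a}, which contains the only earlier proof of the theorem that we know. We keep three of its ideas. The filters act on disjoint intervals of vertex names, membership in a filtered set is recomputed recursively whenever it is needed, and the thresholds depend on $k$. The last idea is credited there to~\cite{MAC20}. We use none of the lemmas of these papers.

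\textbf{Hidden Communities:} Hajek, Wu and Xu~\cite{HWX18} showed earlier that $\log^* n+O(1)$ rounds of belief propagation find a hidden community, in a sparse regime that does not include planted clique. Classifying a vertex from an estimate computed without it is a form of the withholding method of~\cite{MNS15,HWX17}. Passing between a planted set of fixed size and one of binomial size is also standard; see~\cite{HS24} for much more general equivalences.

\subsection{Notation and Problem Definition}\label{sec:notation}

\paragraph{Notation:} The vertex set is $[n]=\{1,\dots,n\}$. For $u\ne v$, let $A_{uv}=1$ if $u$ and $v$ are adjacent, and $A_{uv}=-1$ if not. A \emph{sign} is a uniformly random element of $\{-1,1\}$. Logarithms have base $2$, and $\log^{(\ell)}$ is the $\ell$-fold iterate. We set $\log^*x=0$ for $x\le1$ and $\log^*x=1+\log^*(\log x)$ for $x>1$. This nondecreasing function jumps only at the integers $1,2,4,16,\dots$, so $\log^*\lceil x\rceil=\log^*x$.

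\begin{definition}[Planted clique recovery]
To sample $G\sim\G(n,\frac12,k)$, choose a uniformly random $k$-subset $K\subseteq[n]$. Put $A_{uv}=1$ for distinct $u,v\in K$, and use independent signs for all other pairs. The recovery problem is to output $K$, given $G$ and $k$.
\end{definition}

The analysis takes place in a model with more independence.

\begin{definition}[Independent model]
To sample $G\sim\Gind(n,k)$, draw bits $\xi_v$ with $\Prob(\xi_v=1)=k/n$ for all vertices, and signs $R_{uv}$ for all unordered pairs, all independently. Let $K=\{v:\xi_v=1\}$. Put $A_{uv}=1$ if $u,v\in K$, and $A_{uv}=R_{uv}$ otherwise. An algorithm run on this model is still given the number $k$, whatever $|K|$ turns out to be.
\end{definition}

\subsection{Our Techniques}\label{sec:techniques}

We ignore constant factors in this overview.

\textbf{The recursion:} Suppose a set $S$ contains $k/m$ clique vertices and has at most $k^2/m^3$ vertices in all. For a vertex $v$ whose edges to $S$ are unexamined, the sum $\sum_{u\in S}A_{uv}$ has mean $k/m$ if $v\in K$ and mean $0$ otherwise. Its standard deviation is at most $k/m^{3/2}$. Thresholding the sum therefore classifies $v$ with error exponentially small in $m$.

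To find such a set, take a block of $n/m$ vertices. It has the right number of clique vertices, and if $m\le k/\sqrt n$ it is small enough as it stands. Otherwise we must thin it by a factor of $m^2$ while keeping most of its clique vertices. A test with error $1/m^2$ does this, and that is the same test with parameter $\log m$. So the parameter runs through $m,\log m,\log\log m,\dots$ until it falls below $k/\sqrt n$, at a cost of $O(\log n)$ bits per level.

\textbf{Why the proof gets shorter:}
\begin{enumerate}
\item The blocks in~\cite{Mar21a} halve in size each round. The progress of the filter then obeys $m_t=2^{m_{t-1}/2^{t-1}}$, and three successive growth estimates are used to show that this behaves like a tower. We let the desired accuracy set the block size, so the depth comes straight from the definition of $\log^*$.
\item We never need a set free of non-clique vertices. The outermost test is accurate enough for a union bound over all vertices. This removes the completion algorithm, its lemmas on common neighbours, and the case analysis that eliminates the last non-clique vertices.
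\item In the independent model, both quantities in our invariant are conditionally binomial. No hypergeometric estimate or separate control of $K$ in each block is needed.
\end{enumerate}

\section{Algorithms}\label{sec:algorithms}

We fix the model in Section~\ref{sec:model}, define the test and bound its space in Section~\ref{sec:test}, and prove correctness in Section~\ref{sec:recovery}. Throughout, $240\sqrt n\le k\le n$ and $n$ exceeds a sufficiently large absolute constant.

\subsection{Model of Computation}\label{sec:model}

The model is that of~\cite{Mar21a}. The algorithm is deterministic and has read-only random access to $n$, $k$ and the adjacency matrix. It prints its answer on a write-only tape, and only its working memory is counted. Arithmetic on integers of $O(\log n)$ bits takes $O(\log n)$ space.

\subsection{A space bounded membership test}\label{sec:test}

Let $M$ be the largest integer with $512M^2\le k$. A \emph{parameter} is an integer $m$ with $5\le m\le M$. Its \emph{block} is
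\[
B_m:=\{b_m+1,\dots,2b_m\},\qquad\text{where } b_m:=\lceil n/m\rceil .
\]
We have $n/m\le|B_m|\le 2n/m$, and $B_m\subseteq[n]$ since $2b_m\le 4n/m\le n$.

Call $m$ \emph{small} if $m\le k/(12\sqrt n)$, and \emph{large} otherwise. A large $m$ exceeds $20$, so $m':=\lceil\log m\rceil$ satisfies $5\le m'\le m/4$. Thus $m'$ is again a parameter, and
\begin{equation}\label{eq:order}
2b_m\le 4n/m\le n/m'\le b_{m'}.
\end{equation}
In particular, every vertex of $B_m$ is a valid input to the test below with parameter $m'$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a parameter $m$ and a vertex $v\le b_m$ (with access to $G$ and $k$)}
\KwOut{a guess in $\{0,1\}$ for whether $v\in K$}
$s\gets0$\;
\For{$u\in B_m$}{
  \lIf{$m$ is small, or $m$ is large and $\Test(m',u)=1$}{$s\gets s+A_{uv}$}
}
\Return $1$ if $s\ge k/(4m)$, and $0$ otherwise\;
\caption{$\Test(m,v)$}\label{alg:test}
\end{algorithm}

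Let $D(m)$ be the depth of the recursion, so $D(m)=1$ for small $m$ and $D(m)=D(m')+1$ for large $m$.

\begin{lemma}[Space usage]\label{lem:space}
We have $D(M)\le\log^*n-\log^*\frac{k}{\sqrt n}+3$, and $\Test(M,v)$ runs in $O(D(M)\cdot\log n)$ bits of space.
\end{lemma}

\begin{proof}
Let $x=k/\sqrt n$, so $240\le x\le n$. The depth bound is clear if $M$ is small. Otherwise, let $m$ be the last large parameter in the recursion. It is reached from $M$ in $D(M)-2$ steps, and each step lowers $\log^*$ by exactly one. Since $m>x/12\ge\log x$,
\[
\log^*x-1\le\log^*m=\log^*M-D(M)+2\le\log^*n-D(M)+2 .
\]
This is the depth bound. Each active call stores $m,v,u,s$ and does integer arithmetic on $O(\log n)$ bits: its two comparisons are $144nm^2\le k^2$ and $4ms\ge k$. At most $D(M)$ calls are active at once.
\end{proof}

\subsection{Recovering the clique}\label{sec:recovery}

The sum in $\Test(m,v)$ runs over a set that does not depend on $v$, namely
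\[
S_m:=\begin{cases}B_m&\text{if $m$ is small,}\\ \{u\in B_m:\Test(m',u)=1\}&\text{if $m$ is large.}\end{cases}
\]
Our invariant is that $S_m$ is \emph{good}, meaning that
\begin{equation}\label{eq:good}
|S_m\cap K|\ge\frac{k}{2m}\qquad\text{and}\qquad|S_m|\le\frac{k^2}{64m^3}.
\end{equation}

In the next two lemmas $G\sim\Gind(n,k)$. Let $H_m$ be the collection of all $\xi_u$ and $R_{uw}$ with $u,w>b_m$. By~\eqref{eq:order}, the blocks $B_m,B_{m'},\dots$ involved in computing $S_m$ all lie above $b_m$. Hence $H_m$ determines $S_m$ and $S_m\cap K$.

\begin{lemma}[A good set gives an accurate test]\label{lem:test}
Condition on any value of $H_m$ for which $S_m$ is good. Then the pairs $(\xi_v,\Test(m,v))$ for $v\le b_m$ are independent, and each $\xi_v$ equals $1$ with probability $k/n$. Given also the value of $\xi_v$, we have $\Test(m,v)\ne\xi_v$ with probability at most $4^{-m}$.
\end{lemma}

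\begin{proof}
Once $H_m$ is fixed, the pair belonging to $v$ is a function of $\xi_v$ and $(R_{uv})_{u\in B_m}$. These families of variables are disjoint from each other and from $H_m$, which proves the first assertion.

The test computes $s=\xi_v|S_m\cap K|+Z$, where, given $\xi_v$, the variable $Z$ is a sum of at most $|S_m|$ independent signs. By~\eqref{eq:good}, an error requires $Z\ge k/(4m)$ when $\xi_v=0$, and $Z\le-k/(4m)$ when $\xi_v=1$. In either case Lemma~\ref{lem:tails}(a) bounds its probability by
\[
\exp\left(-\frac{k^2/(16m^2)}{2k^2/(64m^3)}\right)=e^{-2m}\le4^{-m}.\qedhere
\]
\end{proof}

\begin{lemma}[An accurate test gives a good set]\label{lem:good}
For every parameter $m$, the set $S_m$ is good except with probability at most $2D(m)\,4^{-M}$.
\end{lemma}

\begin{proof}
We use induction on $D(m)$. Note that $k/m\ge512M$, so $e^{-k/(24m)}\le4^{-M}$.

\textbf{Small $m$:} Here $|S_m|\le2n/m\le k^2/(72m^3)$ always holds. The variable $|S_m\cap K|$ is binomial with mean at least $k/m$. By Lemma~\ref{lem:tails}(b) with $\mu=3k/(4m)$, it is below $k/(2m)$ with probability at most $e^{-k/(24m)}\le4^{-M}$.

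\textbf{Large $m$:} Condition on any value of $H_{m'}$ for which $S_{m'}$ is good. By~\eqref{eq:order}, Lemma~\ref{lem:test} applies with parameter $m'$ to the vertices of $B_m$, with error at most $4^{-m'}\le m^{-2}$. So $|S_m\cap K|$ and $|S_m|$ are each a sum of independent indicators, and their conditional means satisfy
\begin{align*}
\E|S_m\cap K|&\ge\frac nm\cdot\frac kn\Big(1-\frac1{m^2}\Big)\ge\frac{3k}{4m},\\
\E|S_m|&\le\frac{2n}m\Big(\frac kn+\frac1{m^2}\Big)=\frac{2km^2+2n}{m^3}\le\frac{k^2}{128m^3}.
\end{align*}
The last inequality uses $512m^2\le k$ and $512n\le k^2$.

As in the small case, the first condition in~\eqref{eq:good} fails with probability at most $4^{-M}$. For the second, apply Lemma~\ref{lem:tails}(c) with $\mu=k^2/(128m^3)\ge4k/m$. It fails with probability at most $e^{-4k/(3m)}\le4^{-M}$. Adding the probability that $S_{m'}$ is not good gives at most $(2+2D(m'))\,4^{-M}=2D(m)\,4^{-M}$.
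\end{proof}

\begin{theorem}\label{thm:main}
Let $G\sim\G(n,\frac12,k)$ with $k\ge240\sqrt n$, and let $T:=2\big(\log^*n-\log^*\frac{k}{\sqrt n}\big)+3$. There is a deterministic algorithm which, given $G$ and $k$, uses $O(T\cdot\log n)$ bits of space and, for all large $n$, outputs exactly $K$ except with probability at most
\[
2^{-\sqrt k/12}\le n^{-\log k}.
\]
\begin{enumerate}
\item For every such $k$, the space is $O(\log^*n\cdot\log n)$.
\item If also $k\ge\sqrt n\,\log^{(\ell)}n$ for a constant integer $\ell>0$, the space is $O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $w\in[n]$ in turn, the algorithm runs $\Test(M,1)$ on the graph in which the names $1$ and $w$ are exchanged. It prints $w$ if the answer is $1$.

\textbf{Space usage:} The exchange is applied at each lookup in the adjacency matrix, so it only requires storing $w$. Computing $M$ takes $O(\log n)$ bits. Lemma~\ref{lem:space} gives $D(M)\le T$ and hence the bound $O(T\cdot\log n)$. Item~1 is immediate. In item~2 we have $\log^*(k/\sqrt n)\ge\log^*n-\ell$, so $T\le2\ell+3$.

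\textbf{Correctness:} First let $G\sim\Gind(n,k)$. By Lemmas~\ref{lem:test} and~\ref{lem:good}, $\Test(M,1)$ misclassifies vertex $1$ with probability at most $(2T+1)4^{-M}$. Exchanging two names preserves the joint law of $(G,K)$, so the same bound holds for every $w$. The output thus differs from $K$ with probability at most $n(2T+1)4^{-M}$.

Conditioning on $|K|=k$ turns $\Gind(n,k)$ into $\G(n,\frac12,k)$, and this event has probability at least $1/(n+1)$ by Lemma~\ref{lem:mode}. So the failure probability under $\G(n,\frac12,k)$ is at most
\[
n(n+1)(2T+1)\,4^{-M}\le k^{O(1)}\,4^{-\sqrt{k/512}}\le2^{-\sqrt k/12}
\]
for large $n$. Here we used $n\le k^2$, $M>\sqrt{k/512}-1$ and $2/\sqrt{512}>1/12$. Finally, $\log n\cdot\log k\le2\log^2k\le\sqrt k/12$ for large $n$, so this is at most $n^{-\log k}$.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

We used two textbook facts, whose proofs we include for completeness.

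\begin{lemma}[Chernoff--Hoeffding bounds]\label{lem:tails}
Let $a,r,\mu>0$. Let $Z$ be a sum of at most $r$ independent signs, and let $X$ be a sum of independent indicator variables.
\begin{enumerate}
\item[(a)] $\Prob(Z\ge a)=\Prob(Z\le-a)\le e^{-a^2/(2r)}$.
\item[(b)] If $\E X\ge\mu$, then $\Prob(X\le2\mu/3)\le e^{-\mu/18}$.
\item[(c)] If $\E X\le\mu$, then $\Prob(X\ge2\mu)\le e^{-\mu/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence gives $\E e^{\lambda Z}\le e^{r\lambda^2/2}$ and $\E z^X\le e^{(z-1)\E X}$ for $\lambda,z>0$. Apply Markov's inequality with $\lambda=a/r$, $z=2/3$ and $z=2$ respectively. For (b) and (c), note that $\frac13-\frac23\ln\frac32>\frac1{18}$ and $\ln4-1>\frac13$.
\end{proof}

\begin{lemma}\label{lem:mode}
In the independent model, $\Prob(|K|=k)\ge1/(n+1)$.
\end{lemma}

\begin{proof}
This is trivial for $k=n$. For $k<n$, the ratio
\[
\frac{\Prob(|K|=j+1)}{\Prob(|K|=j)}=\frac{n-j}{n-k}\cdot\frac{k}{j+1}
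\]
is at least $1$ when $j<k$ and less than $1$ when $j\ge k$. So $k$ is the most likely of the $n+1$ possible values of $|K|$.
\end{proof}

\end{document}
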